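# A short proof that the odd unitary Steinberg group is a crossed module

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Voronetsky's theorem that the odd unitary Steinberg group is a crossed module over the odd unitary group. The proof covers both the quasi-finite and the local stable rank case, including rank three. It uses no pro-groups and no presentation of the local unitary group.

## 1. Introduction

Let $K$ be a commutative ring and $(R,\Delta)$ an odd form $K$-algebra with an orthogonal hyperbolic family of rank $n$. Let $\mathrm{st}\colon \mathrm{St}\to G$ be the map from its Steinberg group to its unitary group, and let $E$ be the image. Definitions are recalled in §2.

**Theorem.** *Suppose that $n\ge4$, or that $n=3$ and the family is strong. Suppose also that one of the following holds:*

- **(QF)** *$R$ is quasi-finite over $K$;*
- **(SR)** *the family is free, $\Lambda\mathrm{lsr}(\eta_1;R,\Delta)\le n-1$ and $\mathrm{lsr}(R_{11})\le n-2$.*

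*Then there is a unique action of $G$ on $\mathrm{St}$ making $\mathrm{st}$ a crossed module. An element $g$ acts by the only endomorphism of $\mathrm{St}$ that covers conjugation by $g$. In particular, the action agrees with the usual actions of $\mathrm{St}$ and of the diagonal group.*

**Previous results.** The linear case is due to van der Kallen [K] and Tulenbaev [T1]. Lavrenov and Sinchuk [L2, LS, S] treated types $\mathsf C$, $\mathsf D$ and $\mathsf E$. The theorem above is Voronetsky's [V1]; see also [V3, LSV]. His proof has four parts:

1. it builds homotopes of augmented odd form algebras and their Steinberg pro-groups;
2. it proves "root elimination" by checking relations, separately for short and ultrashort roots;
3. it makes the local unitary group act, using a Gauss decomposition and a presentation, or stability theorems for $K_1$ and $K_2$;
4. it checks the relations again in order to glue.

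The later treatments I know [V5, V6] also use pro-objects.

**What is new.** I keep Voronetsky's idea of making a local group act by eliminating a root. The simplifications are these.

- One ordinary ideal, spanned by the positive rational powers of a variable, replaces all pro-objects, homotopes and augmentations.
- Eliminating a root gives a *central* extension for a formal reason, the same for all roots. A single splitting criterion (Proposition 5) then does both the elimination and the gluing.
- The local unitary group is never presented and never made to act. Two statements about the stabilizer of one vector suffice (Lemmas 7 and 8).

The last point also gives (SR) as announced in the introduction of [V1]. The final theorem in the body of that paper assumes $\Lambda\mathrm{lsr}\le n-2$.

**Borrowed ideas.** Lifting root elements by commutators is the method of Steinberg and Kervaire [M, §5], used for odd unitary groups in [L1]. Comparing inner automorphisms with Levi automorphisms during root elimination occurs in [V4]. The ring $B_0$ below is a variant of the ring in Quillen–Suslin patching as used in [T2]. Section 5 adapts the usual surjective stability argument [P], the Dennis–Vaserstein decomposition [V2], and Tavgen's rank reduction.

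**Quoted facts.** Besides the existence of the map $\mathrm{st}$ [V2], we use only the following [B, Va]. A finite algebra over a local ring is semilocal. A semilocal ring has stable rank one. The stable rank conditions are monotone and left–right symmetric.

## 2. Preliminaries

We write ${}^xy=xyx^{-1}$ and $[x,y]={}^xy\,y^{-1}$. Indices range over $\pm1,\dots,\pm n$. The theorem's assumption on $n$ is in force throughout.

### Definitions

An *odd form algebra* consists of a possibly non-unital $K$-algebra $R$ with involution, a group $(\Delta,\dotplus)$, homomorphisms $\phi\colon R\to\Delta$ and $\pi\colon\Delta\to R$, and a map $\rho\colon\Delta\to R$. The multiplicative monoid of $R\rtimes K$ acts on $\Delta$ from the right by endomorphisms. With $(u|v)=\overline{\pi(u)}\pi(v)$, the axioms are
$$\begin{gathered}
\pi(u\cdot a)=\pi(u)a,\quad \rho(u\cdot a)=\bar a\rho(u)a,\quad \phi(b)\cdot a=\phi(\bar aba),\\
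\pi\phi=0,\quad \rho\phi(b)=b-\bar b,\quad \phi(b)=\dot0\text{ if }b=\bar b,\quad [u,v]=\phi(-(u|v)),\\
\rho(u\dotplus v)=\rho(u)-(u|v)+\rho(v),\quad \rho(u)+\overline{\rho(u)}+(u|u)=0,\\
u\cdot(a+a')=u\cdot a\dotplus\phi(\bar a'\rho(u)a)\dotplus u\cdot a'.
\end{gathered}$$
The group $G$ consists of those $g\in\Delta$ for which $\rho(g)=\overline{\pi(g)}$ and $\tilde g=1+\pi(g)$ has inverse $\overline{\tilde g}$. Its product is $gh=g\cdot\tilde h\dotplus h$.

The *hyperbolic family* consists of orthogonal idempotents $e_i=\bar e_{-i}$ and elements $q_i=q_i\cdot e_i$ of $\Delta$ with $\pi(q_i)=e_i$ and $\rho(q_i)=0$. Put $R_{ij}=e_iRe_j$. Call a set $J$ of indices *full* if every $e_j$ can be written as
$$e_j=\sum_p x_py_p,\qquad x_p\in R_{jl_p},\quad y_p\in R_{l_pj},\quad l_p\in J.\tag{1}$$
Every pair $\{\pm l\}$ is required to be full. The family is *strong* if every singleton is full. It is *free* if $e_1,\dots,e_n$ extend to a system of matrix units.

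Put $D_j=\{u\in\Delta\cdot e_j: e_{\pm j}\pi(u)=0\}$ and $\Delta^0_j=\{u\in D_j:e_i\pi(u)=0\text{ for all }i\}$. There are homomorphisms $T^j\colon D_j\to G$,
$$T^j(u)=u\dotplus q_{-j}\cdot(\rho(u)-\overline{\pi(u)})\mathbin{\dot-}\phi(\rho(u)+\pi(u)).$$
The image $U_j$ of $T^j$ is generated by the elements $T_{ij}(a)=T^j(q_i\cdot a)$ with $i\ne\pm j$, $a\in R_{ij}$, and $T_j(u)=T^j(u)$ with $u\in\Delta_j^0$.

The group $\mathrm{St}$ has corresponding generators $X_{ij}(a)$ (*short*) and $X_j(u)$ (*ultrashort*), and $\mathrm{st}$ sends $X$ to $T$. Their *roots* are $\varepsilon_j+\varepsilon_{-i}$ and $\varepsilon_j$, where $\varepsilon_1,\dots,\varepsilon_n$ is the standard basis of $\mathbb R^n$ and $\varepsilon_{-i}=-\varepsilon_i$. Their *indices* are $\{j,-i\}$ and $\{j\}$. Abbreviate $X_{-j,j}(c)=X_j(\phi(c))$. The relations are:

- **(S0)** $X_{ij}$ and $X_j$ are homomorphisms, and $X_{ij}(a)=X_{-j,-i}(-\bar a)$.
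- **(S1)** A short root element commutes with every root element that has no index opposite to one of its own.
- **(S2)** $[X_{il}(a),X_{lj}(b)]=X_{ij}(ab)$ for $i\neq j$ and $l\ne\pm i,\pm j$.
- **(S3)** $[X_l(u),X_j(v)]=X_{-l,j}(-(u|v))$ for $l\ne\pm j$.
- **(S4)** $[X_l(u),X_{lj}(b)]=X_{-l,j}(\rho(u)b)\,X_j(\mathbin{\dot-}u\cdot(-b))$ for $l\ne\pm j$.

Thus every two linearly independent roots have a *commutator formula*. Its right side involves exactly the roots in the open cone that they span.

Elements $v_l\in Re_j$ form a *unimodular* family if $e_j\in\sum Rv_l$. The condition $\mathrm{sr}(R_{11})\le k-1$ says that a unimodular $k$-tuple in $R_{11}$ can be shortened to a unimodular $(k-1)$-tuple by adding left multiples of one entry to the others. For a free family, $\Lambda\mathrm{sr}\le k-1$ provides this and the following condition, which we have transported by the matrix units.

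> For each unimodular family $v_l\in R_{l1}$, $|l|\le k$, there are $c_{lm}=-\bar c_{ml}\in R_{l,-m}$, $1\le l,m\le k$, with $c_{ll}\in\rho(\Delta^0_{-l}\cap\ker\pi)$, such that $(v_l+\sum_mc_{lm}v_{-m})_{l=1}^k$ is unimodular.

The bounds in (SR) are these conditions at every maximal ideal of $K$. Condition (QF) means that finitely generated subalgebras of $R$ are finite $K$-modules.

### The natural module

Let $\mu\colon\Delta\to M=\Delta/\phi(R)$ be the quotient map. By the axioms, $M$ is a right $R\rtimes K$-module and $(\mu,\rho)$ is injective. Hence $\mu$ is injective on $G$.

Put $\mathbf q_i=\mu(q_i)$. An element $v\in M$ has *coordinates* $v_i=e_i\pi(v)$. We have $M=M^0\oplus\bigoplus_i\mathbf q_iR$, where $M^0$ is the set of elements with zero coordinates, and $M^0e_j=\Delta_j^0/\phi(R_{-j,j})$.

The group $G$ acts on $M$ by $gv=v+\mu(g)\pi(v)$, and $\pi(gv)=\tilde g\pi(v)$. The definitions give
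$$\mu(gh)=\mu(g)+g\mu(h),\qquad \mu({}^gh)=g\mu(h)\tilde g^{-1},\tag{2}$$
$$T_{ij}(a)v=v+\mathbf q_iav_j-\mathbf q_{-j}\bar av_{-i},\qquad T^j(u)v=v+\mu(u)v_j+\mathbf q_{-j}\bigl(\rho(u)v_j-(u|v)\bigr).\tag{3}$$

Let $P_j$ be the group of $g\in G$ with $g\mathbf q_{-j}=\mathbf q_{-j}d$ for some $d\in R_{-j,-j}^*$. For such $g$ we have $e_j\tilde g=\bar d^{-1}\in R_{jj}^*$. Every root element without the index $-j$ lies in $P_j$.

### Change of scalars

Let $C$ be a commutative $K$-algebra, possibly non-unital. Put $R_C=R\otimes C$ and $M_C=M\otimes C$. On $M_C\times R_C$ define
$$(v,a)\dotplus(v',a')=(v+v',\,a-(v|v')+a'),\quad (v,a)\cdot r=(vr,\bar rar),\quad\phi(a)=(0,a-\bar a),$$
with $\pi(v,a)=\pi(v)$ and $\rho(v,a)=a$. Let $\Delta_C$ be the subgroup generated by $\phi(R_C)$ and the elements $u\cdot c=(\mu(u)\otimes c,\rho(u)\otimes c^2)$.

Substitution in the axioms shows that $(R_C,\Delta_C)$ is an odd form algebra. The projection $\Delta_C/\phi(R_C)\to M_C$ is an isomorphism, with inverse $\mu(u)\otimes c\mapsto u\cdot c$. For $C=K_{\mathfrak m}$ this is the usual localization. The same definitions as before give groups $G(C)$ and $\mathrm{St}(C)$, and both commute with filtered colimits in $C$.

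Until the end of §4, $(B,\mathfrak a)$ is a pair of one of two kinds. Either $\mathfrak a=B$ is unital and $t=1$, or, for a maximal ideal $\mathfrak m$ of $K$,
$$B=\bigoplus_{\nu\in\mathbb Q,\ \nu\ge0}K_{\mathfrak m}[x]\,t^\nu,\qquad \mathfrak a=\bigoplus_{\nu>0}K_{\mathfrak m}[x]\,t^\nu.\tag{4}$$
We write $R$ for $R_B$ and $I$ for $R_{\mathfrak a}$. Note that $\Delta_{\mathfrak a}\cdot R$ and $\Delta_B\cdot I$ lie in $\Delta_{\mathfrak a}$.

The letter $\xi$ denotes a power $t^\nu$ with $\nu>0$. Any given element of $I$ or $M_{\mathfrak a}$ is uniquely divisible there by $\xi$ once $\nu$ is small.

### Four elementary lemmas

**Lemma 1.** *Let $f$ be a linear functional on $\mathbb R^n$. The subgroup $U(f)\le G(B)$ generated by the root elements over $\mathfrak a$ with $f>0$ is presented by these elements and the relations (S0)–(S4) among them.*

*Proof.* Give an element with root $\alpha$ the weight $f(\alpha)$, except that $X_j(\phi(c))$ has weight $2f(\varepsilon_j)$. A commutator is a product of elements whose weights are at least the sum of the two weights. So a nontrivial element of the presented group is a nonempty product of nontrivial elements of one weight $d$, with distinct roots, times elements of larger weight.

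Put $e_0=1-\sum e_i$ and $\varepsilon_0=0$. Grade $R$ and $M$ by giving $R_{ij}$ and $\mathbf q_iR_{ij}$ degree $\varepsilon_j-\varepsilon_i$, and $M^0e_j$ degree $\varepsilon_j$. By (2), the factors of weight $d$ contribute nonzero terms of distinct degrees to $\mu$ of the product. All other terms have degrees on which $f>d$. So the product is nontrivial in $G(B)$. ∎

**Lemma 2.** *(a) $P_j(B)$ normalizes $U_j(\mathfrak a)$.*

*(b) If $e_j\tilde ge_j\in R_{jj}^*$, then $g\in U_jP_{-j}$. Moreover, $U_j\cap P_{-j}=1$.*

*Proof.* Put $g*u=g\cdot\pi(u)\dotplus u$. Then $\mu(g*u)=g\mu(u)$ and $\rho(g*u)=\rho(u)$.

(a) For $u\in\Delta_{\mathfrak a}\cdot e_j$ with $e_j\pi(u)=0$, put $\tau(u)=\mu(u)+\mathbf q_{-j}(\rho(u)-\overline{\pi(u)})$. For $u\in D_j$ this is $\mu(T^j(u))$. Also $\tau(u\dotplus q_{-j}\cdot c)=\tau(u\dotplus\phi(c))$ for $c\in I_{-j,j}$. So the image of $\tau$ is $\mu(U_j(\mathfrak a))$. If $g\mathbf q_{-j}=\mathbf q_{-j}d$, then $g\tau(u)\tilde g^{-1}=\tau((g*u)\cdot\bar d)$. Now use (2).

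(b) Let $a=e_j\tilde ge_j$. Write $(g*q_j)\cdot a^{-1}=q_j\dotplus u\dotplus q_{-j}\cdot c$ with $u\in D_j$ and $c\in R_{-j,j}$. Applying $\rho$ gives $c=\rho(u)$. Hence
$$g\mathbf q_ja^{-1}=\mathbf q_j+\mu(u)+\mathbf q_{-j}\rho(u)=T^j(u)\mathbf q_j.$$
The second equality also shows that $T^j(u)\in P_{-j}$ forces $u=\dot0$. ∎

By (1), $X_{ij}$ is generated by the right sides of (S2), with $l$ in any full set avoiding $\pm i,\pm j$. Likewise $X_j$ is generated by $X_{-j,j}$ and the last factors in (S4), with $l$ in any full set avoiding $\pm j$. We use these two facts constantly. They show that $\mathrm{St}(\mathfrak a)$ is perfect.

**Lemma 3.** *Let $\Pi\subset\mathbb R^n$ be a plane and $\beta\in\Pi$ a root. The root group of $\beta$ lies in the subgroup generated by the root groups outside $\Pi$. This follows from relations in which $\beta$ is the only root from $\Pi$.*

*Proof.* If $\beta=\varepsilon_j$, use a pair $\pm l$ with $\varepsilon_l\notin\Pi$. If $\beta=\varepsilon_j-\varepsilon_i$, at most one $l\neq\pm i,\pm j$ has $\varepsilon_l-\varepsilon_i\in\Pi$. The remaining $l$ form a full set, by the assumption on $n$. ∎

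Let $N$ be $e_iI$ or $M^0_{\mathfrak a}$. Consider biadditive maps $Y_l$ from $Ne_l\times I_{lj}$ to an abelian group. Call them *balanced at $(l,m)$* if $Y_m(ar,b)=Y_l(a,rb)$ for all $r\in I_{lm}$. Balance at $(l,k)$ and $(k,m)$ for all $k$ in a full set implies balance at $(l,m)$, because $I_{lm}=\sum_kI_{lk}I_{km}$.

**Lemma 4.** *If $J$ is full and the $Y_l$, $l\in J$, are balanced at all pairs, then $Y_l(a,b)=\sigma(ab)$ for a unique homomorphism $\sigma$ on $Ne_j$.*

*Proof.* Using (1), put $\sigma(c)=\sum_pY_{l_p}(c\xi^{-1}x_p,\xi y_p)$. Balance for $r=t^\nu e_l$ shows that this does not depend on $\xi$. It is therefore additive. Balance for $r=b\xi^{-1}x_p$ gives $\sigma(ab)=\sum_pY_l(a,bx_py_p)=Y_l(a,b)$. Uniqueness holds because the products $ab$ generate $Ne_j$. ∎

## 3. A splitting criterion

Let $\hat\Gamma\to\mathrm{St}(\mathfrak a)$ be a central extension. A hat denotes the preimage of a subgroup, and $\langle x,y\rangle$ is the commutator of any lifts of $x$ and $y$. The group $\mathrm{St}(\mathfrak a)$ acts on $\hat\Gamma$ by conjugation, and
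$$\langle xx',y\rangle={}^x\langle x',y\rangle\,\langle x,y\rangle.\tag{5}$$
For fixed $i\ne j$ and for $l\ne\pm i,\pm j$, put $Y_l(a,b)=\langle X_{il}(a),X_{lj}(b)\rangle\in\hat X_{ij}$.

**Proposition 5.** *The extension splits if the following conditions hold.*

- **(C1)** *$\langle x,y\rangle=1$ for every pair in (S1).*
- **(C2)** *If $n=3$ and $i\neq\pm j$, the maps $Y$ are balanced at $(l,-l)$ for both $l\ne\pm i,\pm j$.*

*Proof.* We lift the generators so that the relations hold. By (C1), any lifts satisfy (S1).

*Step 1: short roots.* By (C1), $\hat X_{ij}$ commutes with all $\hat X_{il}$ and $\hat X_{lj}$. So the $Y_l$ are biadditive and their values commute. For $l\ne\pm m$, conjugate $\langle X_{il}(a),X_{mj}(b)\rangle=1$ by $X_{lm}(r)$:
$$1=\langle X_{im}(-ar)X_{il}(a),\,X_{lj}(rb)X_{mj}(b)\rangle=Y_l(a,rb)\,Y_m(ar,b)^{-1}.$$
If $n\ge4$ or $i=-j$, at least two pairs $\pm l$ are available, so balance follows at all $(l,m)$. Otherwise it follows from (C2) and strongness.

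Lemma 4 now gives homomorphisms $y_{ij}\colon I_{ij}\to\hat X_{ij}$ lifting $X_{ij}$, for all $i\ne j$, and they satisfy (S2). Inverting the commutator $Y_l(a,b)$ shows that $y_{ij}(c)=y_{-j,-i}(-\bar c)$.

Fix $j$, put $\psi=y_{-j,j}$, and let $\Psi$ be its image. By (C1), $\Psi$ commutes with every $\hat X_{lj}$. It also commutes with $\hat X_l$ for $l\ne-j$, since it is generated by the values of $Y_{\pm m}$ for any $m\ne\pm l,\pm j$.

*Step 2: $\Psi$ maps injectively to $\mathrm{St}(\mathfrak a)$.* We first show that for $l\neq\pm j$ and $c\in I_{-l,l}$,
$$\langle X_l(\phi(c)),X_{lj}(b)\rangle=y_{-l,j}((c-\bar c)b)\,\psi(-\bar bcb).\tag{6}$$
Both sides are additive in $c$. So let $c=aa'$, with $a\in I_{-l,m}$, $a'\in I_{ml}$ and $m\ne\pm l,\pm j$. Put $g=X_{-l,m}(a)$ and $h=X_{ml}(a')$. Put also $y=y_{lj}(b)$, $y'=y_{mj}(a'b)$ and $y''=y_{-m,j}(-\bar ab)$. Step 1 gives
$${}^{gh}y=y_{-l,j}(cb)\,y'y''y,\qquad {}^{hg}y=y_{-l,j}(\bar cb)\,y''y'y,\qquad [y'',y']=\psi(\bar bcb).$$
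The element $[g,h]=X_l(\phi(c))$ carries the second expression to the first and fixes all its factors except $y$. This proves (6).

Now suppose $\psi(c)$ maps to $1$. Then $\phi(c)=\dot0$, so $c=\bar c$. Take (1) for a pair $\pm l\ne\pm j$, and put $b_p=\xi y_p$ and $c_{pq}=\xi^{-2}\bar x_pcx_q$. Then $c=\sum\bar b_pc_{pq}b_q$ and $\bar c_{pq}=c_{qp}$. Under $\psi$ the off-diagonal terms cancel in pairs, as $\psi(\bar a)=\psi(a)^{-1}$. The diagonal terms vanish by (6), as $\phi(c_{pp})=\dot0$. So $\psi(c)=1$.

*Step 3: relation (S3).* Define $W_m(w,b)\in\hat X_j$ by
$$\langle X_m(w),X_{mj}(b)\rangle=y_{-m,j}(\rho(w)b)\,W_m(w,b).$$
Let $l\ne-j$ and $m\ne\pm l,\pm j$. Conjugation by $X_l(u)$ replaces $X_m(w)$ by $X_{-l,m}(-(u|w))X_m(w)$, and it fixes $X_{mj}$ and $y_{-m,j}$. By (5) and (C1), it therefore multiplies $W_m(w,b)$ by $y_{-l,j}(-(u|w)b)$.

The group $\hat X_j$ is generated by the values of $W_{\pm m}$, by $\Psi$, and by central elements. Hence
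$$\langle X_l(u),X_j(v)\rangle=y_{-l,j}(-(u|v))\qquad(l\ne-j).\tag{7}$$

*Step 4: ultrashort roots.* Let $\hat U$ be generated by $\hat X_j$ and all $\hat X_{lj}$. By Step 1 and (7) with $l=j$, its commutator subgroup is $\Psi$. In additive notation,
$$V=\hat U/\Psi=V_0\oplus\bigoplus_{l\ne\pm j}I_{lj},\qquad V_0=\hat X_j/\Psi.$$
Root elements without the indices $\pm j$ act on $V$. Short ones do not change the $V_0$-component of a vector. By (7), $X_l(u)$ adds $W_l(u,b)$ to that component, where $b$ is the $I_{lj}$-component, and it leaves $b$ unchanged.

It follows that $W_l$ is biadditive modulo $\Psi$. It depends on $u$ only through $\mu(u)$, because $X_l(\phi(c))$ is a product of short elements without the indices $\pm j$. For $l\ne\pm m$, apply the relation
$$X_l(u)X_{lm}(r)=X_{-l,m}(\rho(u)r)\,X_m(\mathbin{\dot-}u\cdot(-r))\,X_{lm}(r)X_l(u)$$
to $b\in I_{mj}$. The $V_0$-components give $W_l(\mu(u),rb)=W_m(\mu(u)r,b)$.

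So the $W_l$ are balanced at all pairs, and Lemma 4 gives a section of $V_0\to M^0_{\mathfrak a}e_j$ whose image contains their values. By Step 2, the preimage of that image in $\hat X_j$ maps isomorphically onto $X_j$. Use it to lift $X_j$. It contains $\Psi$ and all $W_l(u,b)$, so (S2) and (S4) hold. Relation (S3) is (7). ∎

## 4. The action on $\mathrm{St}(\mathfrak a)$

**Proposition 6.** *The group $\mathrm{St}(B)$ acts on $\mathrm{St}(\mathfrak a)$. An element with root $\alpha$ acts on elements with roots other than $\pm\alpha$ by the commutator formula.*

*Proof.* Fix $\alpha$. Let $H$ be given by the presentation of $\mathrm{St}(\mathfrak a)$ with all generators and relations involving $\pm\alpha$ deleted. We will show that $H\to\mathrm{St}(\mathfrak a)$ is an isomorphism. By Lemma 3 and its proof, this map is onto and $H$ is perfect. Moreover, for each plane $\Pi\ni\alpha$, the group $H$ is generated by the root groups outside $\Pi$.

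*Step 1: automorphisms of $H$.* By Lemma 1, $H$ contains a copy of $U(f)$ whenever $f(\alpha)=0$. Each defining relation of $H$ lies in such a copy, since the cone of its roots avoids $\pm\alpha$.

Let $y$ be a root element over $B$ with root $\pm\alpha$. It acts on each of these copies by conjugation in $G(B)$. These actions agree on generators, being given by the commutator formula. So they define an automorphism $\theta(y)$ of $H$.

*Step 2: the kernel is central.* We use the following observation.

> (∗) Suppose automorphisms are attached to root elements with roots in a plane $\Pi$, and they act on the root groups outside $\Pi$ by the commutator formula. Then they satisfy every relation that these elements satisfy in $G(B)$.

Indeed, they act by conjugation on each $U(f)$ with $f(\Pi)=0$, and these subgroups generate. This argument applies to $\mathrm{St}(\mathfrak a)$, and to $H$ when $\alpha\in\Pi$.

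Send the generators of $\mathrm{St}(\mathfrak a)$ with roots $\pm\alpha$ to $\theta(y)$, and the others to the corresponding inner automorphisms of $H$. Each deleted relation lies in a plane through $\alpha$. So by (∗) we get a homomorphism $\mathrm{St}(\mathfrak a)\to\mathrm{Aut}(H)$, through which the conjugation action of $H$ factors.

Thus $H\to\mathrm{St}(\mathfrak a)$ is a central extension, and any lift of $y$ acts as $\theta(y)$.

*Step 3: condition (C1).* For a pair in (S1) this is a defining relation of $H$ or follows from the definition of $\theta$, unless both elements lie in the same deleted group $X_{ij}$. In that case $\hat X_{ij}$ is generated by central elements and commutators $[X_{il}(a),X_{lj}(b)]$. All of these are fixed by $\theta(X_{ij})$.

*Step 4: condition (C2), for $n=3$.* If $\varepsilon_j-\varepsilon_i\ne\pm\alpha$, then $Y_l(a,b)=X_{ij}(ab)$ in $H$ and there is nothing to prove. So let $\varepsilon_j-\varepsilon_i=\pm\alpha$. Write $\hat X_{ij}$ additively. We must show that the triadditive map
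$$\{a,r,b\}=Y_{-l}(ar,b)-Y_l(a,rb),\qquad a\in I_{il},\ r\in I_{l,-l},\ b\in I_{-l,j},$$
vanishes.

Let $V$ be the group generated by all $\hat X_{kj}$, taken modulo the subgroup $X_{-j,j}$ of $H$. It is abelian, and $V=\hat X_{ij}\oplus I_{lj}\oplus I_{-l,j}\oplus I_{-i,j}$. For $b\in I_{lj}$, $b'\in I_{-l,j}$ and $d\in I_{-i,j}$ we have the following actions on $V$, where summands not shown are fixed:
$$\begin{aligned}
g&=X_{il}(a):& d&\mapsto d-\bar ad,& b&\mapsto b+Y_l(a,b);\\
h_c&=X_{l,-i}(c):& d&\mapsto d+cd,& b'&\mapsto b'-Y_{-l}(\bar c,b');\\
w&=X_{-l}(\phi(r)):&&& b'&\mapsto b'+(r-\bar r)b'.
\end{aligned}$$
Put $c=(r-\bar r)\bar a$. Then
$$[g,h_{r\bar a}]\,d=d+Y_l(a,r\bar ad)-Y_{-l}(a\bar r,\bar ad),\qquad [w,g^{-1}]\,d=d+cd-Y_l(a,cd).$$
By (S2) and (S4), $[w,g^{-1}][g,h_{r\bar a}]=h_c$. Applying this to $d$ gives $\{a,\bar r,\bar ad\}=0$ for all $a,r,d$. Now substitute $a+za$ for $a$, with $z\in R_{ii}$. Three of the four resulting terms vanish by the same identity, which leaves
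$$\{za,r,\bar ad\}=0.\tag{8}$$
This holds for both choices of $l$.

Take $a,c\in I_{il}$ and $u\in I_{i,-l}$. Put $r_1=pu$, $r_2=\bar ap'c$ and $r_3=\bar up''$, where $p\in R_{li}$, $p'\in R_{-i,i}$ and $p''\in R_{-i,-l}$. Applying (8) to $c$, $u$ and $a$ in turn gives
$$Y_{-l}(ar_1r_2r_3,\bar cd)=Y_l(ar_1r_2,r_3\bar cd)=Y_{-l}(ar_1,r_2r_3\bar cd)=Y_l(a,r_1r_2r_3\bar cd).\tag{9}$$

It remains to pass from these products to all $r$. Let $S$ be the unital ring $\bigoplus_{k,m}R_{km}$, and fix $\xi$. For $a,c\in R_{il}$, let $\mathcal I(a,c)$ be the largest ideal of $S$ such that
$$\{\xi a,\xi^4r,\xi\bar cd\}=0\quad\text{for all }r\in e_l\,\mathcal I(a,c)\,e_{-l}\text{ and }d\in I_{-i,j}.$$
By (9), it contains $u\bar a\,S\,c\bar u$ for every $u\in R_{i,-l}$.

Let $\mathfrak p$ be a maximal two-sided ideal of $S$. It is prime, and by strongness it contains no $R_{km}$. A group is not the union of two proper subgroups, so we can choose $u$ with $u,\bar u\notin\mathfrak p$. By (1), the subgroups $\{a:u\bar a\in\mathfrak p\}$ and $\{c:c\bar u\in\mathfrak p\}$ of $R_{il}$ are proper. For $a$ and $c$ outside them, $\mathcal I(a,c)\not\subset\mathfrak p$.

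This last property is preserved by sums and differences in either variable, since $\mathfrak p$ is prime. The complement of a proper subgroup generates the group, so the property holds for all $a$ and $c$. Hence $\mathcal I(a,c)=S$. As $\xi$ was arbitrary and $I_{-l,j}=R_{-l,-i}I_{-i,j}$, (C2) follows.

*Step 5: conclusion.* By Proposition 5 the central extension $H$ splits. Since $H$ is perfect, $H=\mathrm{St}(\mathfrak a)$. So every root element $y$ over $B$ gives an automorphism $\theta(y)$ of $\mathrm{St}(\mathfrak a)$. By (∗), these satisfy (S0)–(S4). ∎

The map $\mathrm{st}\colon\mathrm{St}(\mathfrak a)\to G(B)$ is equivariant. Indeed, for each $\alpha$ it suffices to check this on the root groups other than $\pm\alpha$, where it is the commutator formula.

## 5. Two local lemmas

Assume (QF) or (SR), fix $\mathfrak m$, and take $(B,\mathfrak a)$ as in (4). In this section $R,\Delta,G,E,P_j$ and $\mathrm{St}$ are taken over $K_{\mathfrak m}$.

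**Lemma 7.** *$G=EP_j$ for every $j$.*

*Proof.* Lemma 2(b) gives $P_{-j}\subset EP_j$ and $P_j\subset EP_{-j}$. By the same lemma, it suffices to treat $j>0$ and to move $v=g\mathbf q_j$ by $E$ until $v_j$ is invertible. By symmetry let $j=1$. We use (3) and the identity
$$(g\mathbf q_{-1}\,|\,v)=e_1.\tag{10}$$

*Case (SR).* Suppose $\Lambda\mathrm{sr}\le k-1$ with $2\le k\le n$, and put $\mathfrak l=\sum_{l=1}^kRv_{-l}$. Choose $u\in\Delta\cdot e_{-1}$ such that $\mu(u)$ is $g\mathbf q_{-1}$ with the coordinates $|l|\le k$ removed. By (10), the family $v_1,\dots,v_k,(u|v)$ is unimodular modulo $\mathfrak l$. By the stable rank bound, so is $(v_l+b_l(u|v))_{l=1}^k$ for some $b_l\in R_{l1}$.

The elements $T^{-l}(u\cdot(-\bar b_l))$ perform these additions modulo $\mathfrak l$ and fix $v_{-1},\dots,v_{-k}$. So we may assume that $(v_l)_{|l|\le k}$ is unimodular.

The $\Lambda$-condition now makes $v_1,\dots,v_k$ unimodular, by elements $T_{l,-m}$ and $T_{-l}$. Adding multiples of $v_1$ makes $v_2,\dots,v_k$ unimodular. Adding multiples of these makes $v_1=e_1$.

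*Case (QF).* Replace $R$ by a finitely generated subalgebra, stable under the involution, that contains $\pi(g)$, the $e_i$ and the elements in (1). Replace $\Delta$ by the set of $u$ with $\pi(u)$ and $\rho(u)$ in this subalgebra. Then $A=R_{11}$ is semilocal. Let $\mathfrak r$ be its radical.

For $a\in A$ and a left ideal $\mathfrak b$, some $b\in\mathfrak b$ satisfies $A(a+b)+\mathfrak r=Aa+\mathfrak b+\mathfrak r$. To see this, work in each matrix factor of $A/\mathfrak r$: keep a maximal independent set of rows of $a$, and use the other rows to complete a basis of the required row space.

Choose $v$ in its $E$-orbit so that $L=Av_1+\mathfrak r$ is maximal. Call $z\in Re_1$ *small* if $e_1Rz\subset L$. The small elements form a left $R$-module containing $v_1$. Applying the preceding remark to $\mathfrak b=R_{1k}v_k$ and using $T_{1k}$ shows:

> For every vector in the orbit with the same $L$, all coordinates $v_k$ with $k\ne\pm1$ are small.

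Let $k\neq\pm1$. Apply this to $T_{-k}(u)v$. It shows that $(u|v)$ is small for $u\in\Delta^0_{-k}$, and hence, by (1), for $u\in\Delta^0_{-1}$.

Next choose $r\in A$ such that $rv_1$ is an idempotent generator of $L$ modulo $\mathfrak r$. The element $T_{-k,1}(-v_{-k}r)$ fixes $v_1$, changes $v_{-1}$ by a small element, and achieves $e_1Rv_{-k}\subset\mathfrak r$. After that, $T_{k,-1}(b)$ preserves $L$ and adds $bv_{-1}$ to $v_k$. So $R_{k,-1}v_{-1}$ is small for all $k\ne\pm1$. By (1), $v_{-1}$ is small.

Now (10) shows that $e_1$ is small. Thus $L=A$ and $v_1$ is invertible. ∎

**Lemma 8.** *If $z\in\mathrm{St}$ and $\mathrm{st}(z)\in P_j$, then $z$ preserves the copy of $U_j(\mathfrak a)$ in $\mathrm{St}(\mathfrak a)$. It therefore acts on this copy as conjugation by $\mathrm{st}(z)$.*

*Proof.* From (SR) we use only freeness and $\mathrm{sr}(R_{11})\le n-2$. These are unaffected by permuting $1,\dots,n$ or changing all signs. So we may take $j=1$.

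Put $m=n-1$. Let $f$ be the first coordinate on $\mathbb R^n$ and $h$ the sum of the first $m$ coordinates. Define subgroups of $\mathrm{St}$ by the root groups that generate them:
$$\mathsf P\colon f\ge0,\qquad \mathsf U^\pm\colon\pm f>0,\qquad\mathsf V^\pm\colon\pm h>0,\qquad \mathsf A=\langle X_{kl}:1\le k,l\le m\rangle.$$
The group $\mathsf A$ normalizes $\mathsf V^\pm$ and preserves $W=\bigoplus_{k=1}^m\mathbf q_{-k}R$. Let $\mathsf P_{\mathfrak a},\mathsf U^+_{\mathfrak a},\mathsf V^+_{\mathfrak a}$ be the analogous subgroups of $\mathrm{St}(\mathfrak a)$. Let $\mathsf N$ be the stabilizer of $\mathsf U^+_{\mathfrak a}$ in $\mathrm{st}^{-1}(P_1)$. We must show that $\mathsf N=\mathrm{st}^{-1}(P_1)$.

*Step 1: $\mathsf P\subset\mathsf N$.* The group $\mathsf P$ is generated by the root groups with $f=0$ and the short groups $X_{k1}$. The commutator formula covers everything except the action of $X_{k1}$ on $X_{k1}(I_{k1})$. That action is trivial by (S1) and (S2).

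*Step 2: if $z\in\mathsf A$ and $\mathrm{st}(z)\in P_1$, then $z\in\mathsf N$.* Let $y\in\mathsf U^+_{\mathfrak a}\cap\mathsf V^+_{\mathfrak a}$. Then ${}^zy$ lies in $\mathsf V^+_{\mathfrak a}$, and its image lies in $U_1(\mathfrak a)$ by Lemma 2(a). By Lemma 1 for $f+h$, we get ${}^zy\in\mathsf U^+_{\mathfrak a}$.

The remaining root groups of $\mathsf U^+_{\mathfrak a}$ are generated by commutators $[X_{kl}(a),X_{l1}(b)]$ with $2\le k\le m$ and $l=\pm n$. We have just seen that ${}^zX_{l1}(b)\in\mathsf U^+_{\mathfrak a}$. Also
$${}^zX_{kl}(a)=\prod_{i=1}^mX_{il}(e_i\tilde za),\tag{11}$$
where $\tilde z=\widetilde{\mathrm{st}(z)}$. The factor with $i=1$ is trivial, since $e_1\tilde z\in R_{11}$. So this element lies in $\mathsf P_{\mathfrak a}$, which normalizes $\mathsf U^+_{\mathfrak a}$. The same argument applies to $z^{-1}$.

*Step 3: $\mathrm{St}$ equals $\Omega=\mathsf V^+\mathsf V^-\mathsf A\mathsf N$.* Put $\Omega_0=\mathsf P\mathsf U^-\mathsf N=\mathsf U^+\mathsf U^-\mathsf N$. We have $\mathsf A\Omega=\Omega$, and $\Omega_0\subset\Omega$ because $\mathsf U^\pm\subset\mathsf V^\pm\mathsf A$. For $u^\pm\in\mathsf A\cap\mathsf U^\pm$,
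$$\mathsf V^+\mathsf V^-u^+u^-\mathsf N=(\mathsf V^+u^+)(\mathsf V^-u^-)\mathsf N\subset\Omega_0,\tag{12}$$
since the first bracket involves only roots with $f\ge0$ and the second only roots with $f\le0$. Let $w\in\mathsf A$.

In case (QF), $R_{-1,-1}$ is a directed union of semilocal rings, so it has stable rank one. Hence an element of $\mathsf A\cap\mathsf U^+$ makes the coordinate $-1$ of $w\mathbf q_{-1}\in W$ invertible. An element of $\mathsf A\cap\mathsf U^-$ then clears the other coordinates. By Step 2, $w\in u^+u^-\mathsf N$, so $\Omega=\Omega_0$ by (12).

In particular $X_{12}\Omega_0=\Omega_0$. But $\Omega_0$ does not depend on how the indices other than $\pm1$ are labelled or signed. So it is stable under all $X_{1k}$ with $k\ne\pm1$, as well as under $\mathsf P$. These generate $\mathrm{St}$.

In case (SR), the column $\tilde w^{-1}e_m$ is unimodular of length $m$, and $\mathrm{sr}(R_{11})\le m-1$. Some $u^+$ makes its entries $2,\dots,m$ unimodular, and some $u^-$ then clears its first entry. So $w=w'u^-u^+$ with $w'\in\mathsf A$ and $e_1\tilde w'^{-1}e_m=0$.

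For $y\in X_{m,\pm n}$, the computation (11) gives $w'^{-1}yw'\in\mathsf P$. Hence, by (12),
$$y\,\mathsf V^+\mathsf V^-w\mathsf N\subset yw'\Omega_0=w'\Omega_0\subset\Omega.$$
The set $\Omega$ is also stable under $\mathsf A$, $\mathsf V^+$ and $X_{\pm n}$. By freeness, these groups and $X_{m,\pm n}$ generate every root group with an index $\pm n$. So they generate $\mathrm{St}$.

*Step 4: conclusion.* As $\mathsf V^+\subset\mathsf P\subset\mathsf N$, we may assume that $z=vw$ with $v\in\mathsf V^-$ and $w\in\mathsf A$. By (3), $v$ does not change the coordinates $-1,\dots,-m$. Both $w\mathbf q_{-1}$ and $z\mathbf q_{-1}$ lie in $W$, so they are equal. Thus $w\in\mathsf N$ by Step 2, and $\mathrm{st}(v)\in P_1$.

Finally, $v\in\mathsf U^-\mathsf P$. Its factor in $\mathsf U^-$ is trivial by Lemmas 2(b) and 1. So $z\in\mathsf N$. ∎

## 6. Proof of the theorem

We return to the groups over $K$. For each $\mathfrak m$, consider the ring $B_0=K[x]\oplus\mathfrak a$, which maps to $B$ and shares with it the ideal $\mathfrak a$. The natural map $\iota\colon\mathrm{St}(\mathfrak a)\to\mathrm{St}(B_0)$ is $\mathrm{St}(K)$-equivariant, by the same check on generators as at the end of §4.

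**Local lifts.** Fix $g\in G$ and an index $j$. By Lemma 7, $g=\mathrm{st}(w)g_0$ over $K_{\mathfrak m}$, with $w\in\mathrm{St}(K_{\mathfrak m})$ and $g_0\in P_j(K_{\mathfrak m})$. Identify $U_j(\mathfrak a)$ with its copy in $\mathrm{St}(\mathfrak a)$, and define a homomorphism
$$\lambda\colon U_j(\mathfrak a)\to\mathrm{St}(B_0),\qquad\lambda(y)=\iota\bigl({}^w({}^{g_0}y)\bigr).$$
For $z\in\mathrm{St}(K)$ and $p\in P_j(K)$ with $\mathrm{st}(z)={}^gp$, we have
$$\mathrm{st}\,\lambda(y)={}^gy,\qquad [z,\lambda(y)]=\lambda([p,y]).\tag{13}$$
The first equation holds because both sides lie in $\Delta_{\mathfrak a}$ and agree in $G(B)$. The second is Lemma 8 applied to $w^{-1}zw$, whose image ${}^{g_0}p$ lies in $P_j(K_{\mathfrak m})$.

**Patching.** Consider finitely many equations in $\mathrm{St}$ and $G$, with unknowns in $\mathrm{St}$ and constants defined over a polynomial ring $K[c]$.

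> Suppose that for every $\mathfrak m$ the equations are solvable over $B_0$ at $c=xt$. Suppose also that the values $c\in K$ at which they are solvable over $K$ are closed under addition. Then they are solvable over $K$ at $c=1$.

Indeed, $B_0$ is the directed union of the rings $K[x]\oplus t^{1/N}K_{\mathfrak m}[x,t^{1/N}]$. Each of these is a filtered colimit of copies of $K[x,T]$, mapping to it by $T\mapsto t^{1/N}/s$ with $s\notin\mathfrak m$. So the equations are solvable over some $K[x,T]$ at $c=x(sT)^N$. Setting $T=1$ and specializing $x$ solves them at every $c\in s^NK$. As $\mathfrak m$ varies, these ideals add up to $K$.

We apply this three times.

**1. The kernel of $\mathrm{st}$ is central.** Take $g=g_0=p=1$ and $w=1$. By (13), each $z\in\ker\mathrm{st}$ commutes with $X_{ij}(bxt)$. By patching, it commutes with $X_{ij}(b)$. So the centralizer of $\ker\mathrm{st}$ is a normal subgroup containing all short root elements. By (S2) and (S4), it is all of $\mathrm{St}$.

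**2. $E$ is normal in $G$.** By (13), the equation $\mathrm{st}(Z)={}^gT^j(u\cdot c)$ is solvable at $c=xt$. For $u=q_i\cdot b$ its right side is additive in $c$, so ${}^gT_{ij}(b)\in E$. Then ${}^gT_j(\phi(a))\in E$ by (S2). For $u\in\Delta_j^0$ the right side is additive up to such elements, so ${}^gT_j(u)\in E$.

**3. Conjugation by $g$ lifts to $\mathrm{St}$.** By the two previous points, the first projection of
$$\hat\Gamma=\{(y,z)\in\mathrm{St}\times\mathrm{St}:{}^g\mathrm{st}(y)=\mathrm{st}(z)\}$$
is a central extension of $\mathrm{St}$. We verify the conditions of Proposition 5 for the pair $(K,K)$.

For (C1), let $y$ and $X_{lj}(b)$ be a pair in (S1). Then $p=\mathrm{st}(y)$ lies in $P_j$. Let $z$ be a lift of ${}^gp$. By (13), the equations
$$\mathrm{st}(Z)={}^gT_{lj}(bc),\qquad[z,Z]=1$$
are solvable at $c=xt$. Solutions at $c$ and $c'$ multiply to a solution at $c+c'$. So patching gives (C1).

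For (C2), let $z$ and $z'$ be lifts of ${}^gT_{i,-l}(ar)$ and ${}^gT_{il}(a)$. Consider the equations
$$\mathrm{st}(Z)={}^gT_{-l,j}(bc),\qquad\mathrm{st}(Z')={}^gT_{lj}(rbc),\qquad[z,Z]=[z',Z'].$$
At $c=xt$ they are solved by values of $\lambda$, since by (13) both commutators then equal $\lambda(T_{ij}(arb\,xt))$. For $c\in K$ they say that $Y_{-l}(ar,bc)=Y_l(a,rbc)$, and both sides of this are additive in $c$ by (C1). So patching gives (C2).

Hence $\hat\Gamma$ splits. A splitting is an endomorphism $\theta_g$ of $\mathrm{St}$ that covers conjugation by $g$.

**Conclusion.** Two endomorphisms covering the same conjugation differ by a homomorphism from the perfect group $\mathrm{St}$ to its centre, so they coincide. It follows that $\theta_1=\mathrm{id}$, that $\theta_{gh}=\theta_g\theta_h$, and that $\theta_{\mathrm{st}(z)}$ is conjugation by $z$. So $\theta$ is the unique action making $\mathrm{st}$ a crossed module. The usual action of the diagonal group also covers conjugation, so it agrees with $\theta$. ∎

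## References

- [B] H. Bass, *Algebraic K-theory*, Benjamin, 1968.
- [K] W. van der Kallen, *Another presentation for Steinberg groups*, Indag. Math. 39 (1977).
- [L1] A. Lavrenov, *On odd unitary Steinberg group*, arXiv:1303.6318.
- [L2] A. Lavrenov, *Another presentation for symplectic Steinberg groups*, arXiv:1405.4296.
- [LS] A. Lavrenov, S. Sinchuk, *On centrality of even orthogonal $K_2$*, arXiv:1606.00272.
- [LSV] A. Lavrenov, S. Sinchuk, E. Voronetsky, *Centrality of $K_2$ for Chevalley groups: a pro-group approach*, arXiv:2009.03999.
- [M] J. Milnor, *Introduction to algebraic K-theory*, Princeton University Press, 1971.
- [P] V. Petrov, *Odd unitary groups*, J. Math. Sci. 130 (2005).
- [S] S. Sinchuk, *On centrality of $K_2$ for Chevalley groups of type $E_l$*, arXiv:1502.02463.
- [T1] M. Tulenbaev, *Schur multiplier of the group of elementary matrices of finite order*, Zap. Nauchn. Sem. LOMI 86 (1979).
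- [T2] M. Tulenbaev, *The Steinberg group of a polynomial ring*, Mat. Sb. 117 (1982).
- [Va] L. Vaserstein, *Stable rank of rings and dimensionality of topological spaces*, Funct. Anal. Appl. 5 (1971).
- [V1] E. Voronetsky, *Centrality of odd unitary $K_2$-functor*, arXiv:2005.02926.
- [V2] E. Voronetsky, *Injective stability for odd unitary $K_1$*, J. Group Theory 23 (2020); see also arXiv:1909.03254.
- [V3] E. Voronetsky, *Centrality of $K_2$-functor revisited*, arXiv:2004.08551.
- [V4] E. Voronetsky, *Explicit presentation of relative Steinberg groups*, arXiv:2104.09602.
- [V5] E. Voronetsky, *Cosheaves of Steinberg pro-groups*, arXiv:2305.18611.
- [V6] E. Voronetsky, *Locally isotropic Steinberg groups I. Centrality of the $K_2$-functor*, arXiv:2410.14039.
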